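\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{algorithm}{\textbf{Algorithm}}
\newtheorem{example}{\textbf{Example}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\stackrel{\rm def}{=}}

\begin{document}

\title{Optimal Redundancy Quantum Codes for Amplitude Damping and for Distance Four, and the $L_1$ Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the leading term of the optimal redundancy for two
families of codes on $n$ qubits. The first family corrects $t$ amplitude
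damping errors. These errors are mapped to $L_1$ metric errors on $2n$
positions, and the checks of a single $\sigma$-code on those positions are
shown to commute. This gives, \textbf{for all} $t$, explicit stabilizer codes
with at most
$$
t\lceil\log_2 2n\rceil+4t^2
$$
redundant qubits, which are decoded by the Extended Euclidean Algorithm (EEA).
A packing bound valid for all codes, including degenerate and nonadditive ones,
shows that for fixed $t$ this is optimal up to an additive constant. The earlier
designs need about $(3t/2)\log_2 n$ qubits. The second family has minimum
distance four. With checks taken over the integers, the optimal redundancy is
shown to be $\log_2 n+O(\sqrt{\log n})$, whereas that of stabilizer codes is
$(1.0889\ldots)\log_2 n+O(\sqrt{\log n})$. So, a nonadditive code can have
dimension $n^{0.088}$ times that of every stabilizer code with the same length
and distance.
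\end{abstract}

\begin{IEEEkeywords}
amplitude damping, asymmetric errors, $L_1$ distance, elementary symmetric
functions, stabilizer codes, nonadditive codes, sphere packing bound.
\end{IEEEkeywords}

\section{Introduction}
\label{secintro}

A qubit that loses energy to its environment may fall from $\ket1$ to $\ket0$,
but never rises from $\ket0$ to $\ket1$. This noise, called amplitude damping
(AD), is the quantum counterpart of the classical asymmetric channel. It causes
two kinds of error: a qubit may decay, and a qubit which does not decay is
slightly distorted. A code has to control both.

Codes designed for this noise were introduced in \cite{LNCY}. Efficient designs
for one error are given in \cite{GOT,FSW,LS,SSSZ}, designs for several errors in
\cite{DGJZ,JGZ}, and linear programming bounds in \cite{OL}. However, to our
knowledge, the redundancy needed to correct $t\geq3$ errors has not been
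determined, even to first order. A second question goes back to the first
nonadditive code \cite{RHSS}: by how much can a general code exceed the best
stabilizer code of the same length and distance? In the examples known to us
\cite{RHSS,SSW,YCLO,GSSSZ}, the proven gain in dimension is a bounded factor.
The present paper answers the first question and shows that the gain in the
second is unbounded.

The amplitude damping design parallels the work of Tallini, Alqwaifly and Bose on insertions and
deletions of zeros \cite{TAB,TAB2}. They map the errors isometrically into the
$L_1$ metric, control them by the symmetric functions of one multiset of
locators, and protect the check part by a shorter code. Here their $\sigma$-code viewpoint is
applied to Pauli errors.

Let $X,Y,Z$ be the Pauli matrices and $a\df\ket0\bra1=(X+iY)/2$. On one qubit,
the AD channel with damping probability $\gamma$ has the Kraus operators
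\begin{equation}
\label{eqkraus}
A_1=\sqrt\gamma\,a,\qquad A_0=c_+\mathbb{I}+c_-Z,\qquad
c_\pm\df\frac{1\pm\sqrt{1-\gamma}}{2}.
\end{equation}
Let $\mathcal N_\gamma$ be this channel acting independently on $n$ qubits.
Since $c_-\leq\gamma/2$, an $X$ or a $Y$ occurs with amplitude of order
$\gamma^{1/2}$ and a $Z$ with amplitude of order $\gamma$. So, for a tensor
product $E$ of Pauli matrices, let
\begin{equation}
\label{eqweight}
w_{L_1}(E)\df\#\{X\text{ factors}\}+\#\{Y\text{ factors}\}+2\,\#\{Z\text{ factors}\}.
\end{equation}
For example, $E=X\otimes\mathbb I\otimes Z\otimes Y$ has Hamming weight
$w_H(E)=3$ and $w_{L_1}(E)=4$. This weight is due to Gottesman \cite{GOT}, and
is called the effective weight in \cite{JGZ}.

A code of length $n$ is a subspace $\Q\subseteq(\mathbb C^2)^{\otimes n}$ of
dimension $K\geq1$. Its projector is denoted by $P$ and its redundancy is
$n-\log_2K$.

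\begin{definition}[$t$-AD codes and minimum distance]
\label{defcodes}
$\Q$ is a $t$-AD code if there are recovery channels $\mathcal R_\gamma$ such
that, uniformly over the unit vectors $\psi\in\Q\otimes\mathbb C^K$,
\begin{equation}
\label{eqfid}
1-\bra\psi\big((\mathcal R_\gamma\circ\mathcal N_\gamma)\otimes{\rm id}\big)
(\ket\psi\bra\psi)\ket\psi=O(\gamma^{t+1})\quad\text{as }\gamma\to0 .
\end{equation}
$\Q$ has distance at least $d$ if $PEP$ is a multiple of $P$ for every Pauli
operator $E$ with $w_H(E)<d$ \cite{KL}.
\end{definition}

Let $r_{\rm AD}(n,t)$ be the least redundancy of a $t$-AD code of length $n$.
Let $r_4(n)$ be the least redundancy of a code of length $n$ and distance at
least four, and $r_4^{\rm stab}(n)$ the same quantity for stabilizer codes. The
main results are the following.

\begin{theorem}[optimal redundancy of $t$-AD codes]
\label{thmain1}
For every fixed $t\geq1$,
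\begin{equation}
\label{eqmain1}
t\log_2n-\log_2t!-o(1)\leq r_{\rm AD}(n,t)\leq t\lceil\log_22n\rceil+4t^2 .
\end{equation}
More generally, if $t=2^{o(\log n)}$ then
$r_{\rm AD}(n,t)=t\log_2n+o(t\log n)$. The upper bounds are attained by explicit
stabilizer codes with polynomial time syndrome decoding.
\end{theorem}

\begin{theorem}[optimal redundancy at distance four]
\label{thmain2}
Let $h\df\log_23-2/3$, so that $1/h=1.0889\ldots$. Then
$$
r_4(n)=\log_2n+O(\sqrt{\log n}),\qquad
r_4^{\rm stab}(n)=\frac1h\log_2n+O(\sqrt{\log n}).
$$
In particular, for all large $n$, some code of distance four has dimension at
least $n^{0.088}$ times that of every stabilizer code of length $n$ and distance
at least four.
\end{theorem}

Theorem~\ref{thmain1} compares with earlier designs as follows. A CSS code built
from two BCH codes of distances $2t+1$ and $t+1$ is a $t$-AD code with about
$(t+\lfloor t/2\rfloor)\log_2n$ redundant qubits \cite{GOT,SKR}. Quaternary BCH
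codes and enlarged CSS codes of distance $2t+1$ also need about
$(3t/2)\log_2n$ qubits \cite{CRSS,STE}. For $t\geq2$, the recent classical codes
of Yekhanin \cite{YEK}, placed in the concatenation of \cite{GSSSZ}, give the
coefficient $2t-2$. Thus the coefficient $t$ was within reach for $t\leq2$, and
is new for every $t\geq3$. The saving arises because a $Z$ error is treated as a
pair of ordinary errors and needs no checks of its own. The lower bound in
(\ref{eqmain1}) assumes only (\ref{eqfid}).

Theorem~\ref{thmain2} is the quantum counterpart of Yekhanin's separation of
nonlinear from linear codes at distance four \cite{YEK}. Its main tools are
known: Behrend's spheres \cite{BEH}, the concatenation of \cite{GSSSZ}, and the
bounds on tricolored sum-free sets \cite{BCC,KSS}. What is added here is their
application to qubit codes, including degenerate ones, and the exact coefficient
for stabilizer codes.

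Section~\ref{secback} gives the background and the isometry.
Section~\ref{secsigma} gives the $\sigma$-code based design and its decoder, and
Section~\ref{seccheck} shows how to protect the check part by a shorter code.
Section~\ref{secfour} contains the distance four designs. The lower bounds and
the proofs of the two theorems are in Section~\ref{secred}, and
Section~\ref{secconcl} concludes.

\section{Background on Stabilizer Codes and the $L_1$ Metric}
\label{secback}

Pauli operators are identified up to phase, and a Hermitian representative is
chosen when one is needed. Given Pauli operators $g_1,\ldots,g_r$, the
\emph{syndrome} of a Pauli operator $E$ is the vector in $\F_2^r$ whose $j$-th
bit is $1$ if, and only if, $E$ anticommutes with $g_j$. The syndrome is
additive in $E$. Every additive map from the Pauli operators to $\F_2^r$ is the
syndrome map of some list, because the commutation form is nondegenerate.

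If the $g_j$ commute and are independent, their common $+1$ eigenspace is a
\emph{stabilizer code} of redundancy $r$, and the group they generate is its
stabilizer. The following facts are standard \cite{GOT,CRSS}.
\begin{itemize}
\item[1)] If $E$ has nonzero syndrome then $PEP=0$.
\item[2)] If $K\geq2$, $E$ has zero syndrome and $PEP$ is a multiple of $P$,
then $E$ belongs to the stabilizer.
\item[3)] With $k=n-r$, there are logical operators
$\bar X_1,\bar Z_1,\ldots,\bar X_k,\bar Z_k$. They have zero syndrome, are
independent modulo the stabilizer, and commute with each other except that
$\bar X_j$ anticommutes with $\bar Z_j$.
\end{itemize}

We say that a list of Pauli operators, commuting or not, has \emph{$L_1$
strength $D$} if every $E\neq\mathbb I$ with $w_{L_1}(E)<D$ has nonzero
syndrome. \emph{Hamming strength} is defined likewise with $w_H$. By 1),
generators of Hamming strength $d$ define a code of distance at least $d$.

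Since $XY=iZ$, every Pauli operator can be written uniquely as
$E=\bigotimes_{j=1}^nX^{x_j}Y^{y_j}$ with $x_j,y_j\in\{0,1\}$. Let
$$
V(E)\df(x_1,y_1,x_2,y_2,\ldots,x_n,y_n)\in\{0,1\}^{2n}.
$$
For example, $V(X\otimes\mathbb I\otimes Z\otimes Y)=(10\,00\,11\,01)$. The map
$V$ is a bijection, it sends products to sums modulo $2$, and
$w_{L_1}(E)=\|V(E)\|_1$. Hence $V$ is an isometry:
$$
w_{L_1}(EE')=\|V(E)-V(E')\|_1 .
$$
Also, $E$ and $E'$ commute if, and only if,
\begin{equation}
\label{eqcomm}
\sum_{j=1}^n(x_jy'_j+y_jx'_j)=0\pmod 2 .
\end{equation}

The next theorem is known \cite{GOT,JGZ}. We prove it with an explicit error
bound.

\begin{theorem}[error control capability]
\label{thcap}
A stabilizer code whose generators have $L_1$ strength $2t+1$ is a $t$-AD code.
If $n\gamma\leq1$, the left side of (\ref{eqfid}) is at most
$e^2(n\gamma)^{t+1}$ for the following recovery: measure the syndrome, and apply
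the Pauli operator of $L_1$ weight at most $t$ having that syndrome, if there is
one.
\end{theorem}
\begin{IEEEproof}
By the isometry and the triangle inequality, distinct Pauli operators of $L_1$
weight at most $t$ have distinct syndromes. So the recovery is well defined.

For $I\subseteq[1,n]$, let $a_I$ be the product of the operators $a$ on the
qubits in $I$, and define $Z_J$ in the same way. The Kraus operators of
$\mathcal N_\gamma$ are
\begin{equation}
\label{eqEI}
E_I=\gamma^{|I|/2}\,a_I\sum_{J:\,J\cap I=\emptyset}
c_+^{\,n-|I|-|J|}\,c_-^{\,|J|}\,Z_J .
\end{equation}
Each $a_IZ_J$ is a linear combination of Pauli operators of $L_1$ weight
$|I|+2|J|$. Write $E_I=G_I+B_I$, where $G_I$ collects the terms with
$|I|+2|J|\leq t$.

Represent the recovery by an isometry $U$ which stores the syndrome in an
ancilla. If $w_{L_1}(E)\leq t$ then $UE\psi$ is the tensor product of $\psi$ and
an ancilla vector. By linearity the same holds for $UG_I\psi$. So only the
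vectors $UB_I\psi$ have a component orthogonal to $\psi$, and the left side of
(\ref{eqfid}) is at most $\sum_I\|B_I\|^2$.

Let $x=n\gamma\leq1$. For $|I|=i$, let $j_i\geq0$ be the least integer with
$i+2j_i\geq t+1$. From $c_+\leq1$ and $c_-\leq\gamma/2$,
$$
\|B_I\|\leq\gamma^{i/2}\sum_{j\geq j_i}\frac{(x/2)^j}{j!}
\leq\gamma^{i/2}x^{j_i}e^{1/2}.
$$
There are at most $n^i/i!$ sets of size $i$. Therefore
$\sum_I\|B_I\|^2\leq e\sum_{i\geq0}x^{i+2j_i}/i!\leq e^2x^{t+1}$.
\end{IEEEproof}

\section{$\sigma$-code Based Design for Amplitude Damping}
\label{secsigma}

\subsection{Locators and Checks}

Let $\F=GF(2^m)$ with $2^m\geq2n$. Choose a set $\mathcal B\subseteq\F$ of $2n$
locators which is closed under $\beta\mapsto\beta+1$, and write
$$
\mathcal B=\{\alpha_1,\alpha_1+1,\ldots,\alpha_n,\alpha_n+1\}.
$$
Give the position $x_j$ of $V(E)$ the locator $\alpha_j$, and the position $y_j$
the locator $\alpha_j+1$. In this way, $V(E)$ is a function on $\mathcal B$. Let
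$T(E)\subseteq\mathcal B$ be its support, so that $|T(E)|=w_{L_1}(E)$. The sum
in (\ref{eqcomm}) becomes
\begin{equation}
\label{eqcomm2}
\sum_{\beta\in\mathcal B}V(E)(\beta)\,V(E')(\beta+1).
\end{equation}

As in \cite{TAB}, associate with a set $T\subseteq\mathcal B$ its
$\sigma$-polynomial and its power sums,
$$
\sigma_T(z)\df\prod_{\beta\in T}(1-\beta z),\qquad
S_l(T)\df\sum_{\beta\in T}\beta^l\quad(l\geq1).
$$
The locator $0$ affects neither of them. In characteristic two,
$S_{2l}=S_l^2$, and the logarithmic derivative of $\sigma_T$ gives the key
equation
\begin{equation}
\label{eqkey}
\sigma_T(z)\sum_{l=1}^{2t}S_l(T)z^{l-1}=\sigma'_T(z)\bmod z^{2t}.
\end{equation}

Let $b_1,\ldots,b_m$ be a basis of $\F$ over $\F_2$, and let $\Tr$ be the trace
to $\F_2$. The \emph{check functions} are the $tm+1$ functions
\begin{equation}
\label{eqchecks}
f(\beta)=1\qquad\text{and}\qquad f(\beta)=\Tr(b_i\beta^{2l-1}),
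\quad i\in[1,m],\ l\in[1,t].
\end{equation}
These are the checks of the extended binary BCH code \cite{MS}. For each of
them, let $g_f$ be the Pauli operator with
$$
V(g_f)(\beta)\df f(\beta+1).
$$
From (\ref{eqcomm2}), the syndrome bit of $E$ at $g_f$ is
$\sum_{\beta\in T(E)}f(\beta)$. Hence, knowing the syndrome is the same as
knowing the parity of $|T(E)|$ and the sums $S_1,\ldots,S_{2t}$ of $T(E)$.

\begin{theorem}[strength of the checks]
\label{thstrength}
The operators $g_f$ have $L_1$ strength $2t+2$.
\end{theorem}
\begin{IEEEproof}
Let $E$ have zero syndrome and $|T|\leq2t+1$, where $T=T(E)$. As $|T|$ is even,
$|T|\leq2t$, and so $\deg\sigma'_T<2t$. Then (\ref{eqkey}) gives
$\sigma'_T=0$. But $\sigma_T$ has simple roots, so it is constant. Thus
$T\subseteq\{0\}$, and $T$ is empty because $|T|$ is even.
\end{IEEEproof}

\subsection{Commutation of the Checks}

The two locators of a qubit were chosen to differ by a translation. The reason
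is the following theorem.

\begin{theorem}[the $\sigma$-code based design]
\label{thdesign}
Let $u=\lfloor\log_22t\rfloor$, let $n$ be a positive multiple of $4^u$, and let
$m=\lceil\log_22n\rceil$. There is an explicit stabilizer code of length $n$ and
redundancy at most $tm+1$ whose generators have $L_1$ strength $2t+2$.
\end{theorem}
\begin{IEEEproof}
Since $2^{2u+1}$ divides $2n\leq2^m$, there is an $\F_2$-subspace
$W\subseteq\F$ of dimension $2u+1$ which contains $1$. Let $\mathcal B$ be a
union of $2n/2^{2u+1}$ cosets of $W$. It is closed under
$\beta\mapsto\beta+1$.

Regard a function $\F\to\F_2$ as a polynomial in the $m$ binary coordinates of
its argument. Each map $\beta\mapsto\beta^{2^s}$ is linear. So
$\Tr(b\beta^l)$ has degree at most the number of ones in the binary expansion of
$l$, and for $l\leq2t-1$ this number is at most $u$. Translation of the argument
does not increase the degree. Hence, for any two check functions $f$ and $f'$,
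the product $f(\beta+1)f'(\beta)$ has degree at most $2u$.

A polynomial of degree at most $2u$ sums to zero over an affine subspace of
dimension $2u+1$: in coordinates on that subspace, each monomial omits a
variable. Summing over the cosets in $\mathcal B$,
$$
\sum_{\beta\in\mathcal B}f(\beta+1)f'(\beta)=0 .
$$
By (\ref{eqcomm2}), $g_f$ and $g_{f'}$ commute. Take a maximal independent
subset of the $g_f$ as generators. Its syndrome determines the syndrome of the
whole list, so Theorem~\ref{thstrength} applies.
\end{IEEEproof}

\subsection{Decoding Algorithm}

\begin{algorithm}[syndrome decoding for the checks (\ref{eqchecks})]
\label{algdec}\rm\mbox{}\\
{\bf Input}: the syndrome of a Pauli operator $E$ with $w_{L_1}(E)\leq t$.\\
{\bf Output}: the operator $E$.\\
{\bf S1}: From the syndrome, compute the parity of $|T(E)|$ and
$S(z)=\sum_{l=1}^{2t}S_lz^{l-1}$.\\
{\bf S2}: Apply the EEA to $z^{2t}$ and $S(z)$ to find coprime polynomials
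$\sigma,\omega$ such that $\sigma(0)=1$, $\deg\sigma\leq t$, $\deg\omega<t$ and
$\sigma S=\omega\bmod z^{2t}$.\\
{\bf S3}: Let $T$ be the set of nonzero $\beta\in\mathcal B$ with
$\sigma(1/\beta)=0$.\\
{\bf S4}: If the parity of $|T|$ differs from that found in {\bf S1}, add the
locator $0$ to $T$.\\
{\bf S5}: Output the Pauli operator whose support is $T$.
\end{algorithm}

The pair $(\sigma_{T(E)},\sigma'_{T(E)})$ meets the conditions of {\bf S2}, by
(\ref{eqkey}) and because $\sigma_{T(E)}$ has simple roots. It is the only such
pair: for two pairs, $\sigma_1\omega_2-\sigma_2\omega_1$ has degree less than
$2t$ and is divisible by $z^{2t}$, so the two reduced fractions are equal. The
EEA finds this pair \cite{SKHN}. Hence the algorithm is correct and runs in
polynomial time.

\begin{example}
Let $t=2$, $n=16$ and $\mathcal B=\F=GF(32)$. Theorem~\ref{thdesign} gives a
$2$-AD code with $5$ information qubits. A $Z$ error on qubit $j$ has support
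$\{\alpha_j,\alpha_j+1\}$, so $S_1=1$ and $S_3=\alpha_j^2+\alpha_j+1$. Step
{\bf S2} returns $\sigma(z)=1+z+(\alpha_j^2+\alpha_j)z^2$. The decoder finds an
$X$ and a $Y$ on qubit $j$, whose product is the $Z$ error.
\end{example}

\section{Protecting the Check Part by a Shorter Code}
\label{seccheck}

Checks which do not commute can still be used, if they are extended to a short
block having its own protection. This plays the role of the recursive encoding
of the check part in \cite{TAB}. In quantum terms, it is an
entanglement-assisted code \cite{BDH} whose auxiliary qubits are encoded, as in
\cite{LB}.

\begin{theorem}[appending a check block]
\label{thglue}
Fix either the $L_1$ or the Hamming weight. Let $g_1,\ldots,g_r$ be Pauli
operators on $n_1$ qubits with strength $D$. Let $\Q_2$ be a stabilizer code on
$n_2$ qubits with $r_2$ generators of strength $D$, where $n_2-r_2\geq r$. Then
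there is a stabilizer code of length $n_1+n_2$ and redundancy $r+r_2$ whose
generators have strength $D$.
\end{theorem}
\begin{IEEEproof}
Let $\Omega_{ij}=1$ if $g_i$ and $g_j$ anticommute, and $\Omega_{ij}=0$
otherwise. From the logical operators of $\Q_2$, define
$$
\bar g_i\df\bar X_i\prod_{j<i}\bar Z_j^{\,\Omega_{ij}},\qquad i\in[1,r].
$$
Then $\bar g_i$ and $\bar g_j$ anticommute exactly when $g_i$ and $g_j$ do. So
the operators $g_i\otimes\bar g_i$, together with the operators
$\mathbb I\otimes s$ for the generators $s$ of $\Q_2$, commute. They are
independent because the $\bar g_i$ are independent modulo the stabilizer of
$\Q_2$.

Let $E_1\otimes E_2\neq\mathbb I$ have weight less than $D$. If
$E_2\neq\mathbb I$, it anticommutes with some $\mathbb I\otimes s$. Otherwise
$E_1\neq\mathbb I$, and it anticommutes with some $g_i\otimes\bar g_i$.
\end{IEEEproof}

Decoding starts from the short block. One finds $E_2$ from the syndrome of
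$\Q_2$, removes its contribution from the other $r$ bits, and then finds $E_1$.

\begin{theorem}[codes of arbitrary length]
\label{thany}
Let $m=\lceil\log_22n\rceil$ and $m'=\lceil2\log_2(tm)\rceil+3$. If
$n>8t^2m^2$, there is an explicit stabilizer $t$-AD code of length $n$ and
redundancy at most $t(m+m')+2$, with polynomial time syndrome decoding.
\end{theorem}
\begin{IEEEproof}
Let $n_2=2^{m'-1}$ and $x=tm$, so that $4x^2\leq n_2\leq8x^2<n$. On $n-n_2$
qubits take the $tm+1$ operators $g_f$ over $GF(2^m)$, with any admissible set
of locators. Since $n_2$ is a power of two and $n_2\geq4t^2$,
Theorem~\ref{thdesign} gives a code $\Q_2$ of length $n_2$ with
$r_2\leq tm'+1$. From $t\leq x/2$, $x\geq2$ and $m'\leq2x+4$,
$$
(tm+1)+r_2\leq x^2+3x+2\leq4x^2\leq n_2 .
$$
Now apply Theorem~\ref{thglue} with $D=2t+2$, and then Theorem~\ref{thcap}. Both
blocks are decoded by Algorithm~\ref{algdec}.
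\end{IEEEproof}

\section{Distance Four Code Designs}
\label{secfour}

In the Hamming metric, $X$, $Y$ and $Z$ all count once. For a stabilizer code,
the three syndromes of a qubit then form a triple with sum zero in a binary
vector space, and this limits the length. The limit disappears when errors are
mapped to integer vectors and the checks are computed over $\Z$.

\subsection{Nonadditive Codes from Integer Checks}

\begin{theorem}[nonadditive design]
\label{thnonadd}
$r_4(n)\leq\log_2n+O(\sqrt{\log n})$.
\end{theorem}
\begin{IEEEproof}
Let $N=\lfloor n/6\rfloor$ and assume $N\geq2$. We first build a classical code.
It is the distance four code of \cite{YEK}, obtained here by Behrend's argument
\cite{BEH}. Let
$$
D=\lceil\sqrt{\log_2N}\rceil+2,\qquad M=\lceil(DN)^{1/(D-2)}\rceil .
$$
The squared Euclidean norm takes at most $DM^2$ values on
$\{0,\ldots,M-1\}^D$, and $M^D/(DM^2)\geq N$. So this cube contains $N$ distinct
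locators $v_1,\ldots,v_N$ of equal norm. To a word $c\in\{0,\ldots,63\}^N$
assign the checks
\begin{equation}
\label{eqint}
\sum_{j=1}^Nc_j\bmod190,\qquad\sum_{j=1}^Nc_jv_j\bmod190M,
\end{equation}
the second being reduced coordinatewise. Let $\mathcal C$ be a largest set of
words having the same checks. Then
$$
6N-\log_2|\mathcal C|\leq\log_2190+D\log_2(190M)=\log_2N+O(\sqrt{\log N}).
$$

Suppose two distinct words of $\mathcal C$ differ in at most three positions,
and let $e\in\Z^N$ be their difference. Then $\|e\|_1\leq189$. So the
congruences given by (\ref{eqint}) are equalities over the integers:
$$
\sum_je_j=0,\qquad\sum_je_jv_j=0 .
$$
One nonzero entry contradicts the first equality, and two nonzero entries force
two locators to coincide. With three nonzero entries, two have the same sign,
say $e_1$ and $e_2$. The third locator is then $(e_1v_1+e_2v_2)/(e_1+e_2)$,
which lies strictly inside the sphere containing the locators. This too is
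impossible. Hence $\mathcal C$ has Hamming distance at least four.

We now pass to qubits by the concatenation of \cite{GSSSZ}. The hexacode gives
six independent commuting Pauli operators on six qubits with Hamming strength
four (the $[[6,0,4]]$ code of \cite{CRSS}). Their joint eigenvectors form an
orthonormal basis, indexed by the syndromes in $\F_2^6$. Number it as
$\phi_0,\ldots,\phi_{63}$. A Pauli operator permutes this basis up to phases. If
its Hamming weight is $1$, $2$ or $3$, it adds a nonzero syndrome and so moves
every index. Let $\Q$ be spanned by the orthonormal vectors
$$
\phi_c\df\phi_{c_1}\otimes\cdots\otimes\phi_{c_N},\qquad c\in\mathcal C .
$$
Let $1\leq w_H(E)\leq3$ and $c\in\mathcal C$. Then $E\phi_c$ is a multiple of
$\phi_{c'}$, where $c'$ differs from $c$ in at least one and at most three
positions. So $c'\notin\mathcal C$, and $PEP=0$.

Finally, append $n-6N\leq5$ qubits in the state $\ket0$. This multiplies each
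$PEP$ by a scalar, so the distance is still at least four.
\end{IEEEproof}

\subsection{Stabilizer Codes from Sum-Free Sets}

A \emph{tricolored sum-free set} of size $L$ in $\F_2^s$ is a list of triples
$(\xi_i,\eta_i,\zeta_i)$, $i\in[1,L]$, of vectors in $\F_2^s$ such that
$$
\xi_i+\eta_j+\zeta_l=0\iff i=j=l .
$$
The following theorem is quoted from the literature. Note that
$2^h=3/2^{2/3}$.

\begin{theorem}[tricolored sum-free sets]
\label{thtri}
Every tricolored sum-free set in $\F_2^s$ has size at most $3\cdot2^{hs}$
\cite{EG,BCC}. There are such sets of size at least $2^{hs-O(\sqrt s)}$
\cite{KSS}.
\end{theorem}

\begin{theorem}[stabilizer design]
\label{thstabup}
$r_4^{\rm stab}(n)\leq(1/h)\log_2n+O(\sqrt{\log n})$.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{thtri}, there is a tricolored sum-free set of size $n$ in
$\F_2^s$ for some $s=(1/h)\log_2n+O(\sqrt{\log n})$. Define an additive map to
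$\F_2^{s+2}$ by giving the errors on qubit $i$ the values
$$
X_i\mapsto(\xi_i,0,1),\qquad Y_i\mapsto(\eta_i,1,0),\qquad
Z_i\mapsto(\zeta_i,1,1).
$$
This is consistent, as the three values sum to zero. The map is the syndrome map
of some list of $s+2$ Pauli operators.

The list has Hamming strength four. An error of weight one has nonzero last two
bits. For an error of weight two, these bits vanish only if both factors are of
the same type. But $\xi_i=\xi_j$ implies $\xi_j+\eta_i+\zeta_i=0$, hence $i=j$,
and likewise for $\eta$ and $\zeta$. For an error of weight three, the last two
bits vanish only if it is $X_iY_jZ_l$ with $i,j,l$ distinct, and then
$\xi_i+\eta_j+\zeta_l\neq0$. The same argument applies to any subset of the
qubits.

For the check block, use Theorem~\ref{thdesign} with $t=3$. Since
$w_{L_1}\leq2w_H$, its generators have Hamming strength four. For a suitable
power of two $n_2=O(s)$, it has redundancy $r_2=O(\log s)$ and
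$n_2-r_2\geq s+2$. Use the map above on $n-n_2$ qubits and apply
Theorem~\ref{thglue}. The redundancy is $s+O(\log s)$.
\end{IEEEproof}

\section{Redundancy Analysis}
\label{secred}

\subsection{A Packing Bound for Arbitrary Codes}

We first derive exact conditions from the approximate condition (\ref{eqfid}).

\begin{lemma}[necessary conditions]
\label{lemnec}
If $\Q$ is a $t$-AD code, then there are scalars $\kappa_{IJ}$ such that
\begin{equation}
\label{eqKL}
Pa_I^\dagger a_JP=\kappa_{IJ}P\qquad\text{whenever }|I|,|J|\leq t .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\psi\in\Q\otimes\mathbb C^K$ be maximally entangled, and let
$\Psi=\ket\psi\bra\psi$. We omit the identity on the second factor. The left
side of (\ref{eqfid}) equals
$$
\sum_I\tr\big[(\mathbb I-\Psi)\,\mathcal R_\gamma(E_I\Psi E_I^\dagger)\big].
$$
Every term is nonnegative, so every term is $O(\gamma^{t+1})$. The set of
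channels is compact, so $\mathcal R_\gamma$ converges to a channel $\mathcal R$
along some sequence $\gamma\to0$. By (\ref{eqEI}), $\gamma^{-|I|/2}E_I\to a_I$.
For $|I|\leq t$, divide the $I$-th term by $\gamma^{|I|}$ and take the limit:
$$
\tr\big[(\mathbb I-\Psi)\,\mathcal R(a_I\Psi a_I^\dagger)\big]=0 .
$$
So, for each Kraus operator $R_l$ of $\mathcal R$, the vector $R_la_I\psi$ is a
multiple of $\psi$. As $\psi$ is maximally entangled, this means that
$R_la_IP=\lambda_{lI}P$ for a scalar $\lambda_{lI}$. Now
$\sum_lR_l^\dagger R_l=\mathbb I$ gives (\ref{eqKL}) with
$\kappa_{IJ}=\sum_l\overline{\lambda_{lI}}\lambda_{lJ}$.
\end{IEEEproof}

In a degenerate code the matrix $(\kappa_{IJ})$ is singular, and one cannot
simply count the errors. We bound its rank from below by the method of standard
monomials, which is used in a similar way for inclusion matrices and
Reed--Muller codes in \cite{KS,BHL}. A \emph{down-set} is a family of sets which
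contains all subsets of its members.

\begin{lemma}[small members of a down-set]
\label{lemdown}
A down-set with at least $2^k$ members has at least $\sum_{j=0}^t\binom kj$
members of size at most $t$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{theorem}[packing bound]
\label{thpack}
Let $\Q$ satisfy (\ref{eqKL}), and let $k=\lfloor\log_2K\rfloor$. Then
\begin{equation}
\label{eqpack}
K\sum_{j=0}^t\binom kj\leq2^n .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The $2^n$ operators $a_I$ are a basis of a commutative algebra $\mathcal A$. In
it, $a_Ia_J$ is $a_{I\cup J}$ if $I$ and $J$ are disjoint, and $0$ otherwise.
The set
$$
\mathcal J\df\{w\in\mathcal A:\ wP=0\}
$$
is an ideal of $\mathcal A$.

Consider the bilinear pairing $(w,\phi)\mapsto\bra{0^n}w\ket\phi$ between
$\mathcal A$ and $(\mathbb C^2)^{\otimes n}$. It is nondegenerate, since the
$a_I$ are dual to the computational basis. It vanishes on $\mathcal J\times\Q$.
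Hence $\dim\mathcal J+K\leq2^n$, that is,
\begin{equation}
\label{eqquot}
\dim(\mathcal A/\mathcal J)\geq K .
\end{equation}

Order the subsets of $[1,n]$ by the value $\sum_{i\in I}2^i$. Let $\Delta$ be
the family of the sets $I$ for which $a_I$ is not congruent, modulo
$\mathcal J$, to a linear combination of operators $a_{I'}$ with $I'<I$. The
$a_I$ with $I\in\Delta$ are a basis of $\mathcal A/\mathcal J$. So
$|\Delta|\geq2^k$ by (\ref{eqquot}).

The family $\Delta$ is a down-set. Indeed, let $I\notin\Delta$ and let $J$ be
disjoint from $I$. Multiply the congruence for $a_I$ by $a_J$. Each $a_{I'}a_J$
is either zero or $a_{I'\cup J}$ with $I'\cap J=\emptyset$, and in the second
case $I'\cup J<I\cup J$. So $I\cup J\notin\Delta$.

Let $\mathcal W$ be the span of the $a_I$ with $I\in\Delta$ and $|I|\leq t$. By
Lemma~\ref{lemdown}, $\dim\mathcal W\geq\sum_{j=0}^t\binom kj$. By (\ref{eqKL}),
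the formula $Pw^\dagger w'P=\langle w,w'\rangle P$ defines a Hermitian form on
$\mathcal W$. It is positive definite because
$\mathcal W\cap\mathcal J=\{0\}$. If $w_1,w_2,\ldots$ is an orthonormal basis
for this form, then $w_1\Q,w_2\Q,\ldots$ are pairwise orthogonal subspaces of
dimension $K$. Therefore $K\dim\mathcal W\leq2^n$.
\end{IEEEproof}

\subsection{A Bound for Stabilizer Codes}

\begin{theorem}[length of distance four stabilizer codes]
\label{thstablow}
A stabilizer code of length $n$, redundancy $r$ and distance at least four,
degenerate or not, satisfies
$$
n\leq3\cdot2^{hr}+3r .
$$
\end{theorem}
\begin{IEEEproof}
If $K=1$ then $r=n$ and there is nothing to prove. Let $K\geq2$, and let
$\mathcal L$ be the set of Pauli operators with Hamming weight at most three and
zero syndrome. By fact 2) of Section~\ref{secback}, $\mathcal L$ lies in the
stabilizer. So a maximal independent subset of $\mathcal L$ has at most $r$
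elements, and these act on a set $U$ of at most $3r$ qubits. Every element of
$\mathcal L$ is a product of them, and so acts trivially outside $U$.

For $i\notin U$, let $\xi_i,\eta_i,\zeta_i\in\F_2^r$ be the syndromes of
$X_i,Y_i,Z_i$. Their sum is zero. Conversely, suppose that
$\xi_i+\eta_j+\zeta_l=0$ with $i,j,l\notin U$. Then $X_iY_jZ_l$ is in
$\mathcal L$ and acts trivially on $U$, so it is the identity. This happens only
when $i=j=l$. Thus these triples form a tricolored sum-free set of size at least
$n-3r$, and Theorem~\ref{thtri} applies.
\end{IEEEproof}

\subsection{Optimality of the Designs}

\begin{IEEEproof}[Proof of Theorem~\ref{thmain1}]
Let $u=\lfloor\log_22t\rfloor$, so that $4^u\leq4t^2$. If $n<4^u$, the upper
bound in (\ref{eqmain1}) is trivial. Otherwise, apply Theorem~\ref{thdesign} to
the largest multiple of $4^u$ not exceeding $n$. Keep the other qubits, at most
$4t^2-1$ of them, in the state $\ket0$, which the channel does not change. By
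Theorem~\ref{thcap} this is a $t$-AD code, and the upper bound follows. If
$t=2^{o(\log n)}$, then Theorem~\ref{thany} applies for large $n$ and gives
redundancy $t\log_2n+O(t\log(t\log n))=t\log_2n+o(t\log n)$.

Now take a $t$-AD code of least redundancy. By these upper bounds,
$k=\lfloor\log_2K\rfloor=(1-o(1))n$. From Lemma~\ref{lemnec} and
Theorem~\ref{thpack},
$$
r_{\rm AD}(n,t)\geq\log_2\binom kt .
$$
For fixed $t$, the right side is $t\log_2n-\log_2t!-o(1)$. For
$t=2^{o(\log n)}$, it is at least $t\log_2(k/t)=t\log_2n-o(t\log n)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thmain2}]
The upper bounds are Theorems~\ref{thnonadd} and~\ref{thstabup}. In particular,
both optimal redundancies are $O(\log n)$.

A code of distance at least three satisfies (\ref{eqKL}) with $t=1$, since each
$a_I^\dagger a_J$ is then a linear combination of Pauli operators of weight at
most two. So (\ref{eqpack}) gives $r_4(n)\geq\log_2(n-O(\log n))$.
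Theorem~\ref{thstablow} gives $r_4^{\rm stab}(n)\geq(1/h)\log_2n-O(1)$. The
ratio of the two largest dimensions is therefore $n^{1/h-1-o(1)}$, and
$1/h-1>0.088$.
\end{IEEEproof}

Table~\ref{tabred} gives some values for amplitude damping. The column ``CSS''
is the number $(t+\lfloor t/2\rfloor)\log_2n+2$ of checks of two extended BCH
codes. The column ``$\sigma$'' is the bound $r_0=t\log_22n+1$ of
Theorem~\ref{thdesign}. The column ``Bound'' is the lower bound
$\log_2\sum_{j\leq t}\binom{n-r_0}j$ on $r_{\rm AD}(n,t)$ which follows from
(\ref{eqpack}), rounded down.

\begin{table}[ht]
\caption{Redundant qubits of $t$-AD codes for some values of $n$ and $t$.}
\label{tabred}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c||c|c|c||c|c|c|}
\hline
&\multicolumn{3}{c||}{$t=2$}&\multicolumn{3}{c||}{$t=3$}&\multicolumn{3}{c|}{$t=4$}\\\hline
$n$&CSS&$\sigma$&Bound&CSS&$\sigma$&Bound&CSS&$\sigma$&Bound\\\hline\hline
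$2^{8}$ &26&19&14.7&34&28&20.9&50&37&26.5\\\hline
$2^{10}$&32&23&18.9&42&34&27.2&62&45&35.1\\\hline
$2^{16}$&50&35&30.9&66&52&45.4&98&69&59.4\\\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}
\label{secconcl}

For amplitude damping, an isometry into the $L_1$ metric lets one $\sigma$-code
control decays and distortions together, and stabilizer codes reach the optimal
leading term $t\log_2n$. At Hamming distance four, stabilizer codes cannot reach
the optimal leading term, whereas codes with integer checks do.

Several questions are not settled here. The additive constant in
(\ref{eqmain1}) is open, as are the true orders of the two $O(\sqrt{\log n})$
terms in Theorem~\ref{thmain2}. The separation from stabilizer codes is proved
only for distance four, and it is a polynomial factor in the dimension rather
than a gain in asymptotic rate. Finally, the isometry $V$ relies on the relation
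$XY=iZ$. We do not know whether redundancy $t\log_2n+o(\log n)$ can be reached
for the damping of systems with three or more levels.

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lemdown}]
Let $f_j$ be the number of members of size $j$. We use the following case of the
Kruskal--Katona theorem \cite{KRU,KAT}: if $0\leq i\leq j\leq k$ and a family
contains at least $\binom kj$ sets of size $j$, then at least $\binom ki$ sets
of size $i$ are contained in its members.

Let $j^*$ be the largest $j\in[0,k]$ with $f_j\geq\binom kj$. It exists because
$f_0=1$. If $j^*\geq\min\{t,k\}$, then $f_i\geq\binom ki$ for all
$i\leq\min\{t,k\}$, and the lemma follows.

Otherwise $j^*<k$, so $f_k=0$ and the down-set has no member of size $k$ or
more. Also $j^*<t$, so $f_j\leq\binom kj$ for every $j>t$. Hence
$$
\sum_{j\leq t}f_j\geq2^k-\sum_{j>t}\binom kj=\sum_{j\leq t}\binom kj .
$$
\end{IEEEproof}

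\end{document}
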